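\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,cite}
\usepackage[a4paper,textwidth=15.7cm,textheight=23.5cm,centering]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nint}[1]{\langle #1\rangle}
\newcommand{\tnorm}[1]{\lVert #1\rVert_{\R/\Z}}

\title[A logarithmic coloring for nil-Bohr recurrence]{$2$-Large Sets and Nil-Bohr Recurrence: A Short Proof by Logarithmic Coloring}
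\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alweiss and Farhangi proved that $2$-large sets are sets of nil-Bohr recurrence, by way of a quantitative polychromatic theorem for generalized polynomials.
We give a short proof of that theorem, with the same rates and the same uniformity.
An integer is colored by the binary order of magnitude of $\prod_i x_i(1-x_i)$, where the $x_i$ are certain fractional parts.
The proof uses van der Waerden's theorem and Markov's inequality for polynomials, and it needs no matrix groups or compactness arguments.

We also give a new proof of their converse for piecewise syndetic sets.
It avoids topological characteristic factors and applies to every set of positive upper Banach density.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By van der Waerden's theorem \cite{vdW}, whenever $\N=\{1,2,\ldots\}$ is split into finitely many classes, one class contains arithmetic progressions of every length.
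Brown, Graham, and Landman \cite{BGL} asked how far the common differences of these progressions can be restricted.

\begin{definition}
A set $S\subseteq\N$ is \emph{$r$-large} if, for every $k$, each $r$-coloring of $\N$ has a monochromatic $k$-term progression whose common difference lies in $S$.
It is \emph{large} if it is $r$-large for all $r$.
\end{definition}

They conjectured that $2$-large sets are large.
One way to test the conjecture is to take a known obstruction to largeness and try to realize it with two colors.
The most basic obstructions come from rotations of tori.
Write $\tnorm{x}$ for the distance from $x$ to $\Z$, and call $S$ a \emph{set of Bohr recurrence} if, for all real $\alpha_1,\ldots,\alpha_s$ and all $\eps>0$, some $d\in S$ has $\max_i\tnorm{\alpha_id}<\eps$.
The case of one frequency was treated by Host, Kra, and Maass \cite{HKM} and by Farhangi and Grytczuk \cite{FG}.
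Alweiss handled any number of frequencies with a random coloring.

\begin{theorem}[\cite{AlweissBohr}]\label{thm:bohr}
Every $2$-large set is a set of Bohr recurrence.
\end{theorem}

Further obstructions come from generalized polynomials.
Let $\nint{x}=\lfloor x+1/2\rfloor$.
The \emph{special generalized polynomials} of Huang, Shao, and Ye \cite{HSY} are the expressions built by the following two rules, in which $\alpha\in\R$ and $w\in\N$.
The monomial $\alpha n^w$ is one, of degree $w$.
If $P$ is one, then so is $\alpha n^w\nint{P(n)}$, of degree $w+\deg P$.

\begin{definition}
A \emph{nil-Bohr neighborhood of $0$} is a set
\[
 \{n\in\N:\tnorm{P_i(n)}<\eps\text{ for }1\le i\le m\},
\]
where $\eps>0$ and the $P_i$ are special generalized polynomials.
A \emph{set of nil-Bohr recurrence} is a subset of $\N$ that meets all such neighborhoods.
\end{definition}

Large sets are sets of nil-Bohr recurrence \cite{HSY}.
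On the other hand, Alweiss \cite{AlweissObstacles} found a set of nil-Bohr recurrence that is not even $2$-large; see also Green's exposition \cite{Green}.
Alweiss and Farhangi \cite[Theorem~1.7]{AF} then proved the next theorem, with part (ii) stated for piecewise syndetic sets, and combined it with this example to disprove the conjecture of Brown, Graham, and Landman.
Recall that the \emph{upper Banach density} $d^*(S)$ is the upper limit of $|S\cap I|/|I|$ over intervals $I\subseteq\N$ as $|I|\to\infty$.
It is positive whenever $S$ is piecewise syndetic.

\begin{theorem}\label{thm:main}
Let $S\subseteq\N$.
\begin{enumerate}
\item If $S$ is $2$-large, then it is a set of nil-Bohr recurrence.
\item If $S$ is a set of nil-Bohr recurrence and $d^*(S)>0$, then it is $2$-large.
\end{enumerate}
\end{theorem}

Most of \cite{AF} is devoted to the following stronger form of part (i).

\begin{theorem}[{\cite[Theorem~1.9]{AF}}]\label{thm:omitted}
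Given $r\ge2$ and $m,D\ge1$, there are $C$ and $k_0$, depending only on $r,m,D$, for which the following holds.
Let $P_1,\ldots,P_m$ be special generalized polynomials of degrees $d_1,\ldots,d_m\le D$.
Then $\N$ has an $r$-coloring such that, whenever $a,d\in\N$, $k\ge k_0$, and some color is missing from $\{a+jd:0\le j<k\}$, we have
\[
 \tnorm{P_i(d)}\le Ck^{-d_i}\qquad(1\le i\le m).
\]
\end{theorem}

To deduce Theorem~\ref{thm:main}(i), suppose that $S$ misses the neighborhood defined by $P_1,\ldots,P_m$ and $\eps$.
Take $r=2$ and $k>\max\{k_0,C/\eps\}$.
The difference of any monochromatic $k$-term progression then lies in that neighborhood, so $S$ is not $2$-large.
The results of \cite{AF} on dense sets and on Szemer\'edi numbers are also derived there from the statement of Theorem~\ref{thm:omitted} alone.

Our main purpose is to give a short proof of Theorem~\ref{thm:omitted}.
The coloring in \cite{AF} is by thin level sets of a continuous function on a product of unitriangular nilmanifolds.
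Continuity lets one follow a progression across the boundary of a fundamental domain.
The price is that the generalized polynomials must be encoded in matrices and later decoded, and that a compactness argument is needed to show that the function oscillates.
We instead color a point $x$ of the open unit cube by
\begin{equation}\label{eq:kappa}
 \kappa(x)=\Bigl\lfloor\log_2\prod_i x_i(1-x_i)\Bigr\rfloor\bmod r.
\end{equation}
These color bands accumulate at the boundary, and a slowly moving polynomial curve cannot reach the boundary without picking up every color.
So there is never a boundary crossing to follow, and we can work with the fractional parts themselves.

Several ideas are kept from \cite{AF}: the use of van der Waerden's theorem and finite differences to produce ordinary polynomials, the consideration of a first exit time, and the comparison of top coefficients.
Rescaling by a highly divisible integer appears in both \cite{AlweissBohr} and \cite{AF}.
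Coloring by a logarithm modulo $r$ is an old device in Ramsey theory, shell colorings occur in \cite{EGMRSS}, and the logarithm in \eqref{eq:kappa} is, up to sign, the usual barrier function of the cube in convex optimization.

The converse is obtained in \cite{AF} from the structure theorem for return times of Glasscock, Koutsogiannis, Le, Moreira, Richter, and Robertson \cite{GKLMRR}, which builds on the topological characteristic factors of \cite{GHSWY}.
Our proof of Theorem~\ref{thm:main}(ii) uses instead the older decomposition of a multiple correlation sequence into a nilsequence and a null sequence \cite{BHK,Leibman}.
This half of the paper is therefore not elementary.
Its gain lies in the more classical input and the weaker hypothesis, rather than in length.
(Some unreviewed strengthenings of the counterexample are announced in \cite[Section~6]{AF}; we have not compared part (ii) with them.)

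\medskip
\noindent\textbf{Organization:}
Section~\ref{sec:bohr} contains the one lemma on polynomials that drives the coloring, and illustrates it by proving Theorem~\ref{thm:bohr}.
Section~\ref{sec:proof} proves Theorem~\ref{thm:omitted}, and Section~\ref{sec:nil} proves Theorem~\ref{thm:main}(ii).
Section~\ref{sec:questions} raises two questions.

\section{The logarithmic coloring in the Bohr case}\label{sec:bohr}

Markov's inequality \cite[Section~5.1]{BE} says that a real polynomial $\Psi$ of degree at most $E$ satisfies
$\max_{[0,T]}|\Psi'|\le 2E^2T^{-1}\max_{[0,T]}|\Psi|$.

\begin{lemma}\label{lem:zero}
Let $r,E,T\in\N$ with $T\ge2^{r+3}E^2$.
Let $\Psi$ be a real polynomial of degree at most $E$ that is positive at $0,1,\ldots,T-1$ and has a zero in $[0,T]$.
Then the integers $\lfloor\log_2\Psi(t)\rfloor$, for $t=0,1,\ldots,T-1$, cover all residues modulo $r$.
\end{lemma}

\begin{proof}
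Put $H=\max_{[0,T]}|\Psi|$ and $\eta=2^{-r-2}H$, so that $|\Psi'|\le\eta$ on $[0,T]$.
Every point of $[0,T]$ is within distance $1$ of one of $0,\ldots,T-1$.
Hence one of the values $\Psi(0),\ldots,\Psi(T-1)$ is at most $\eta$, another exceeds $H/2$, and consecutive values differ by at most $\eta$.
Choose $h\in\Z$ with $H/4<2^h\le H/2$.
For each of the $r$ integers $j$ with $h-r\le j<h$, the interval $[2^j,2^{j+1})$ lies between $\eta$ and $H/2$ and is longer than $\eta$.
It therefore contains one of the values.
\end{proof}

The following proof is not needed later, but it shows how the lemma is used.

\begin{proof}[Proof of Theorem~\ref{thm:bohr}]
Suppose that $\max_{i\le s}\tnorm{\alpha_id}\ge\eps$ for all $d\in S$.
Put $M=128s^2$, $Q=(s+1)M$, and $L=(Q^s)!$, and take a real $\theta\notin\Q(\alpha_1,\ldots,\alpha_s)$.
Let $x_i(n)\in(0,1)$ be the fractional part of $\alpha_in/L+\theta$, and color $n$ by $\kappa(x_1(n),\ldots,x_s(n))$ with $r=2$.

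Consider a progression $a,a+d,\ldots$ with $d\in S$.
By Dirichlet's theorem there are $1\le q\le Q^s$ and $v_i\equiv\alpha_iqd/L\pmod 1$ with $|v_i|\le1/Q$.
Since $\alpha_id\equiv(L/q)v_i\pmod1$, some $|v_i|$ is at least $\eps/L$.
Along the $Q$ terms $a,a+qd,\ldots,a+(Q-1)qd$, each $x_i$ wraps around the circle at most once.
So these terms include a block of $M$, starting at $b$ say, on which no $x_i$ wraps around.

Let $T$ be the first positive integer at which one of the functions $X_i(t)=x_i(b)+tv_i$ lies outside $(0,1)$.
Then $M\le T\le\lceil L/\eps\rceil$, and $X_i(t)=x_i(b+tqd)$ for integers $0\le t<T$.
The polynomial $\prod_iX_i(1-X_i)$ has degree at most $2s$ and a zero in $(T-1,T]$.
By Lemma~\ref{lem:zero}, both colors occur among $b,b+qd,\ldots,b+(T-1)qd$.
Thus no progression with difference in $S$ and length at least $Q^s(Q+L/\eps)$ is monochromatic.
\end{proof}

\section{Proof of Theorem \ref{thm:omitted}}\label{sec:proof}

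\subsection{Outline of the argument}
Van der Waerden's theorem takes the place of Dirichlet's.
It provides a subprogression on whose first $M$ terms the fractional parts agree with ordinary polynomials $X_i$.
If a color is missing, Lemma~\ref{lem:zero} keeps every $X_i$ in $(0,1)$ until the progression ends.
The top coefficients of the $X_i$ are then small, and after rescaling they are the numbers $P_i(d)-\nint{P_i(d)}$.

\subsection{The coloring}
Enlarge the given family by all the expressions that occur inside its brackets, and renumber it as $P_1,\ldots,P_s$ in order of nondecreasing degree.
Then $s\le mD$.
With $P_0=1$ and $d_0=0$, each $1\le i\le s$ has an index $i'$ with $0\le i'<i$ such that
\begin{equation}\label{eq:recursion}
 P_i(n)=\alpha_in^{w_i}\nint{P_{i'}(n)},\qquad 1\le d_i=w_i+d_{i'}\le D.
\end{equation}
We prove the required bound for all $1\le i\le s$.

Let $M=2^{r+3}(2mD^2)^2$.
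By van der Waerden's theorem, there is a $W$ such that every coloring of $\{0,\ldots,W-1\}$ with $2^{mD^2}$ colors has a monochromatic $M$-term progression.
Set
\[
 L=D!\,W!,\qquad k_0=17DL,\qquad C=(8DL)^D.
\]
These numbers depend only on $r,m,D$.

Fix a real number $\theta$ outside the countable field $\Q(\alpha_1,\ldots,\alpha_s)$.
For $n\in\N$, put $u_0(n)=1$ and define $u_i(n)$ and $x_i(n)$ successively by
\begin{equation}\label{eq:ux}
 \alpha_i(n/L)^{w_i}u_{i'}(n)+\theta=u_i(n)+x_i(n),\qquad u_i(n)\in\Z,\quad 0<x_i(n)<1.
\end{equation}
This is possible because the left side is never an integer, which is the only purpose of $\theta$.
Give $n$ the color $\kappa(x_1(n),\ldots,x_s(n))$, with $\kappa$ as in \eqref{eq:kappa}.

\subsection{Finite differences}
Write $\Delta_hf(t)=f(t+h)-f(t)$ and $\Delta=\Delta_1$.
The next lemma is a scalar version of \cite[Lemma~3.2]{AF}.

\begin{lemma}\label{lem:poly}
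Let $n(t)$ be a linear polynomial with $n(0),\ldots,n(M-1)\in\N$.
Suppose that, for each $i$, the integer $\lfloor2^Dx_i(n(t))\rfloor$ is the same for all $t=0,\ldots,M-1$.
Then there are polynomials $U_0=1,U_1,\ldots,U_s$ such that $U_i$ is an integer combination of $\binom t0,\ldots,\binom t{d_i}$ and
$U_i(t)=u_i(n(t))$ for $t=0,\ldots,M-1$.
\end{lemma}

\begin{proof}
Suppose that $U_{i'}$ has been found.
By \eqref{eq:ux}, the finite sequence $u_i(n(t))+x_i(n(t))$, $0\le t<M$, agrees with a polynomial of degree at most $w_i+d_{i'}=d_i$.
Hence
\[
 \Delta^{d_i+1}u_i(n(t))=-\Delta^{d_i+1}x_i(n(t))\qquad(0\le t<M-d_i-1),
\]
the differences being taken in $t$.
The left side is an integer.
The first differences of $x_i(n(t))$ are smaller than $2^{-D}$ in absolute value, so the right side is smaller than $2^{d_i-D}\le1$.
Both sides therefore vanish.
Newton's interpolation formula now gives $U_i$; its coefficient of $\binom tv$ is the $v$th difference of the integer sequence $u_i(n(t))$ at $t=0$.
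\end{proof}

\subsection{The proof}
\begin{proof}[Proof of Theorem~\ref{thm:omitted}]
Let $k\ge k_0$, and suppose that a color is missing from $\{a+jd:0\le j<k\}$.
Label each $0\le j<W$ by the vector $(\lfloor2^Dx_i(a+jd)\rfloor)_{i=1}^s$.
There are at most $2^{mD^2}$ labels, so we find $b\ge0$ and $q\ge1$ with $b+(M-1)q<W$ such that
\[
 n(t)=a+(b+qt)d
\]
satisfies the hypothesis of Lemma~\ref{lem:poly}.
With the $U_i$ from that lemma, define polynomials
\begin{equation}\label{eq:X}
 X_i(t)=\alpha_i(n(t)/L)^{w_i}U_{i'}(t)+\theta-U_i(t),\qquad\deg X_i\le d_i.
\end{equation}
Let $J$ be the largest integer with $b+qJ<k$.
Since $k\ge2W$, we have $J\ge M-1\ge D$ and $qJ\ge k-b-q\ge k/2$.

\smallskip
\noindent\emph{The curve stays in the cube.}
Call an integer $t\ge0$ \emph{good} if $0<X_i(t)<1$ for all $i$.
The integers $0,\ldots,M-1$ are good by construction.
For any good $t$, compare \eqref{eq:X} with \eqref{eq:ux}.
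Since $U_i(t)\in\Z$, induction on $i$ gives $u_i(n(t))=U_i(t)$ and $x_i(n(t))=X_i(t)$.
The color of $n(t)$ is then $\lfloor\log_2\Psi(t)\rfloor\bmod r$, where
\[
 \Psi=\prod_{i=1}^sX_i(1-X_i),\qquad\deg\Psi\le2mD^2.
\]
Suppose that some integer in $[0,J]$ is not good, and let $T\ge M$ be the least one.
Then $\Psi$ is positive at $0,\ldots,T-1$, and it has a zero in $(T-1,T]$ because some $X_i$ takes the value $0$ or $1$ there.
By Lemma~\ref{lem:zero}, the terms $n(0),\ldots,n(T-1)$ of our progression receive all $r$ colors, a contradiction.
So $0,\ldots,J$ are all good.

\smallskip
\noindent\emph{The top coefficients.}
Let $\lambda_i$ and $\eps_i$ be the coefficients of $t^{d_i}$ in $U_i$ and $X_i$, respectively.
Put $h=\lfloor J/D\rfloor$, so that $h\ge J/(2D)\ge k/(4Dq)$.
The points $0,h,\ldots,d_ih$ are good, whence
$d_i!\,h^{d_i}|\eps_i|=|\Delta_h^{d_i}X_i(0)|\le2^{d_i}$.
Therefore
\[
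 |\eps_i|\le(8Dq/k)^{d_i}.
\]
Set $z_i=(L/q)^{d_i}\lambda_i$.
Then $z_0=1$, and every $z_i$ is an integer, because $d_i!\,\lambda_i\in\Z$ and $D!$ divides $L/q$.
By \eqref{eq:X} we have $\eps_i=\alpha_i(qd/L)^{w_i}\lambda_{i'}-\lambda_i$.
Multiplying by $(L/q)^{d_i}$ gives
\begin{equation}\label{eq:final}
 |\alpha_id^{w_i}z_{i'}-z_i|\le(8DL/k)^{d_i}<\tfrac12\qquad(1\le i\le s).
\end{equation}
If $z_{i'}=\nint{P_{i'}(d)}$, then by \eqref{eq:recursion} the left side is $|P_i(d)-z_i|$, and so $z_i=\nint{P_i(d)}$.
By induction this holds for every $i$.
Thus \eqref{eq:final} says that $\tnorm{P_i(d)}\le(8DL/k)^{d_i}\le Ck^{-d_i}$.
\end{proof}

\section{Nilmanifolds and sets of positive density}\label{sec:nil}

This section is independent of the previous two, and its notation is chosen afresh.

\subsection{Nilsystems and correlation sequences}
A \emph{nilsystem} $(Z,R)$ consists of a compact quotient $Z=G/\Gamma$ of a nilpotent Lie group by a discrete subgroup, together with the translation $R$ by an element of $G$.
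Nilsystems are distal, so each point returns to each of its neighborhoods with bounded gaps; see \cite[Chapter~11]{HK}.
Call a bounded sequence $e$ \emph{null} if $H^{-1}\sum_{0\le y<H}|e(y)|\to0$ as $H\to\infty$.

We quote two theorems.
The first goes back to Bergelson, Host, and Kra \cite{BHK}; we use Leibman's version, which does not assume ergodicity.

\begin{theorem}[{\cite[Theorem~0.1]{Leibman}}]\label{thm:nilnull}
Let $V$ be an invertible measure preserving transformation of a probability space $(Y,\nu)$, let $A_0,\ldots,A_\ell$ be measurable sets, and let $c_0,\ldots,c_\ell\in\Z$.
Then the sequence
$y\mapsto\nu(V^{c_0y}A_0\cap\cdots\cap V^{c_\ell y}A_\ell)$
is the sum of a null sequence and a uniform limit of sequences $F(R^yz)$, where $(Z,R)$ is a nilsystem, $z\in Z$, and $F\in C(Z)$.
\end{theorem}

The second, which is also used in \cite{AF}, translates from nilsystems to special generalized polynomials.

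\begin{theorem}[{\cite[Theorems B and 4.2.11]{HSY}}]\label{thm:HSY}
If $(Z,R)$ is a nilsystem and $O$ is an open neighborhood of $z\in Z$, then $\{n\in\N:R^nz\in O\}$ contains a nil-Bohr neighborhood of $0$.
\end{theorem}

\subsection{A set of nil-Bohr recurrence with positive density is \texorpdfstring{$2$}{2}-large}
Suppose that progressions of color $1$ with difference in $S$ typically stop at length $\ell$.
A point that precedes many such progressions should then have color $0$.
Their proportion is a correlation sequence in the position of the point, so Theorem~\ref{thm:nilnull} places a structured set inside color $0$.
For $\ell=1$ this resembles the proof in \cite{BFW} that sumsets are piecewise Bohr.
The selection of a coloring below is in the spirit of Bergelson's intersectivity lemma \cite{Bergelson}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that some $2$-coloring of $\N$ has no monochromatic $k$-term progression with difference in $S$.
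Let $X$ be the set of all colorings $\omega:\Z\to\{0,1\}$ with this property.
It is compact and invariant under the shift $(T\omega)(x)=\omega(x+1)$.
It is nonempty, as we see by taking a limit of translates of the given coloring.
Hence it carries a $T$-invariant probability measure $\mu$.
Put $L=k!$, and choose intervals $I_N$ with $|I_N|\to\infty$ and $|S\cap I_N|/|I_N|\to d^*(S)$.

\smallskip
\noindent\emph{Choosing a coloring.}
For $0\le\ell\le k$, let
\[
 g_{\ell,N}(\omega)=\frac1{|I_N|}\sum_{n\in S\cap I_N}\ \prod_{j=1}^{\ell}\omega(jn).
\]
Then $\int g_{0,N}\,d\mu\to d^*(S)>0$, while $g_{k,N}=0$ on $X$.
Fix $\ell<k$ such that $\int g_{\ell+1,N}\,d\mu$ tends to $0$ but $\int g_{\ell,N}\,d\mu$ does not, and write $g_N=g_{\ell,N}$.
Shifting the $n$th summand by $n$ shows that $\int\omega(0)g_N(\omega)\,d\mu=\int g_{\ell+1,N}\,d\mu$.
After passing to a subsequence, we therefore have, for some $\sigma>0$,
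\[
 \int g_N\,d\mu\ge2\sigma\quad\text{for all }N,\qquad\sum_N\int\omega(0)g_N(\omega)\,d\mu<\infty.
\]
By the second condition, almost every $\omega$ satisfies
\begin{equation}\label{eq:vanish}
 \omega(x)\,g_N(T^x\omega)\to0\qquad\text{for all }x\in\Z.
\end{equation}
Let $X_N$ be the set of $\omega$ such that
\begin{equation}\label{eq:mean}
 \frac1H\sum_{0\le y<H}g_N(T^{Ly}\omega)\ge\sigma\qquad\text{for all }H\ge1.
\end{equation}
The maximal ergodic theorem for $T^L$ gives $\int_{X\setminus X_N}(\sigma-g_N)\,d\mu\ge0$.
As $g_N\le1$, it follows that $2\sigma\le\sigma+\mu(X_N)$.
So the points lying in infinitely many $X_N$ form a set of measure at least $\sigma$.
Fix such a point $\omega$ that also satisfies \eqref{eq:vanish}, and keep only those $N$ for which $\omega\in X_N$.

\smallskip
\noindent\emph{A correlation sequence.}
Put $E_0=S$, and $E_j=\{n\in\Z:\omega(jn)=1\}$ for $1\le j\le\ell$.
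Then $g_N(T^{Ly}\omega)$ is the proportion of $n\in I_N$ such that $n\in E_0$ and $n+Ly/j\in E_j$ for $1\le j\le\ell$.
Regard $\xi=(1_{E_0},\ldots,1_{E_\ell})$ as a point of $Y=(\{0,1\}^{\Z})^{\ell+1}$, with the shift $V$.
Let $A_j\subseteq Y$ be the clopen set where the component with index $j$ equals $1$ at the origin.
Along a further subsequence, the measures $|I_N|^{-1}\sum_{n\in I_N}\delta_{V^n\xi}$ converge weakly to a $V$-invariant probability measure $\nu$, and
\[
 \varphi(y):=\lim_Ng_N(T^{Ly}\omega)=\nu\Bigl(A_0\cap\bigcap_{j=1}^{\ell}V^{-Ly/j}A_j\Bigr).
\]
By \eqref{eq:vanish}, $\varphi(y)>0$ implies $\omega(Ly)=0$.
By \eqref{eq:mean}, the mean of $\varphi$ on each interval $[0,H)$ is at least $\sigma$.

\smallskip
\noindent\emph{A progression of color $0$.}
Theorem~\ref{thm:nilnull} provides a nilsystem $(Z,R)$, a point $z\in Z$, a real function $F\in C(Z)$, and a null sequence $e$ with
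\begin{equation}\label{eq:approx}
 |\varphi(y)-F(R^yz)|\le\sigma/4+|e(y)|\qquad(y\in\Z).
\end{equation}
Averaging over $y$ shows that some point $z_0$ of the orbit of $z$ lies in the open set $O=\{F>\sigma/2\}$.
Apply Theorem~\ref{thm:HSY} to $(Z^k,R\times R^2\times\cdots\times R^k)$, the point $(z_0,\ldots,z_0)$, and its neighborhood $O^k$.
We obtain special generalized polynomials $P_1,\ldots,P_m$ and $\eps>0$ such that every $h\in\N$ with $\max_i\tnorm{P_i(h)}<\eps$ satisfies $R^{jh}z_0\in O$ for $1\le j\le k$.

The functions $n/L$ and $P_i(n/L)$ are again special generalized polynomials in $n$.
So some $d\in S$ has $\tnorm{d/L}<1/L$ and $\max_i\tnorm{P_i(d/L)}<\eps$.
The first inequality makes $h=d/L$ an integer, and the second then shows that $\bigcap_{j=1}^kR^{-jh}O$ is a neighborhood of $z_0$.
The integers $y\ge0$ for which $R^yz$ lies in this neighborhood have bounded gaps.
Since $e$ is null, one of them also satisfies $|e(y+jh)|<\sigma/4$ for $1\le j\le k$.
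Now \eqref{eq:approx} gives $\varphi(y+jh)>0$, and hence $\omega(Ly+jd)=0$, for $1\le j\le k$.
This contradicts $\omega\in X$.
\end{proof}

\section{Further questions}\label{sec:questions}

Our constants in Theorem~\ref{thm:omitted} involve the factorial of a van der Waerden number.
Even in the Bohr case, the argument does not improve the double exponential bounds discussed in \cite[Section~2]{AF}.

\begin{question}
For fixed $r$ and $D$, does Theorem~\ref{thm:omitted} hold with $C$ and $k_0$ bounded by the exponential of a polynomial in $m$?
\end{question}

By Theorem~\ref{thm:main}(ii), a set of nil-Bohr recurrence that is not $2$-large has upper Banach density zero.
Our proof gives no rate of decay.

\begin{question}
If $S$ is a set of nil-Bohr recurrence that is not $2$-large, how slowly can $|S\cap[1,N]|/N$ tend to $0$?
\end{question}

\end{document}
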